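\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{On Erd\H{o}s Problem 767: A Short Proof of the Exact Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_k(n)$ be the largest size of a graph of order $n$ in which no cycle
has $k$ chords with a common end. Erd\H{o}s conjectured a formula for
$g_k(n)$, and Jiang proved it for $n\ge3k+3$. Chen and Ning recently found
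$g_k(n)$ for all $k\ge1$ and $n\ge k+2$, using a stability theorem for the
circumference.

We give a short proof of their theorem. It rests on one count of the edges
inside and outside a longest cycle, and the only result it quotes is the
Erd\H{o}s--Gallai theorem on paths.
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or multiple edges. An edge is a
\emph{chord} of a cycle $C$ if it has both ends on $C$ and is not an edge
of $C$. Given $k\ge1$ and $n\ge k+2$, we write $g_k(n)$ for the largest
number of edges that a graph on $n$ vertices can have if none of its cycles
has $k$ chords with a common end.

P\'osa's theorem on chorded cycles gives $g_1(n)=2n-4$ for $n\ge4$; see
Gould~\cite{Gould} for a survey of the subject. Problem 767 in Bloom's
collection~\cite{Bloom} comes from a conjecture of Erd\H{o}s that
$g_k(n)=(k+1)(n-k-1)$ whenever $n\ge2k+2$. After a counterexample by Lewin,
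Bollob\'as~\cite[p.~398]{Bollobas} asked whether this equality holds once
$n$ is large in terms of $k$. Jiang~\cite{Jiang} proved it for $n\ge3k+3$,
using a theorem of Bondy~\cite{Bondy} on the edges outside a longest cycle.
Chen and Ning then settled every remaining case.

\begin{theorem}[Chen--Ning~\cite{CN}]\label{thm:main}
For all $k\ge1$ and $n\ge k+2$,
\[
g_k(n)=\max\left\{\floor{\frac{(k+1)n}{2}},\
\max_{\substack{a\in\mathbb Z\\ \floor{(k+1)/2}+1\le a\le k+1}}
\left\{a(n-a)+\floor{\frac{a(k+1-a)}{2}}\right\}\right\}.
\]
\end{theorem}

The proof in~\cite{CN}, which is the only earlier one we know, first reduces
to $2$-connected graphs. It then applies a closure operation and the
stability version of Bondy's theorem due to Ma and Ning~\cite{MN}. Graphs of
circumference at most $9$ are treated separately, and a series of numerical
lemmas compares the resulting bounds. Our purpose is to prove
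Theorem~\ref{thm:main} in full without any of these steps.

Several ingredients come from earlier work. The extremal graphs and the
final induction are those of~\cite{CN}. The edge-switching operation is due
to Fan, Lv, and Wang~\cite{FLW}, and it is combined with the
Erd\H{o}s--Gallai theorem as in~\cite{MN} and~\cite[Section~4.4]{CN}. We
need only an easy form of it, which we prove. We also use the degree-sum
argument of Ore~\cite{Ore}. The new step is to let one parameter, the number
of attachments of a component outside a longest cycle, control both the
edges outside the cycle and the edges inside it. The two estimates then add
up to the exact bound.

Section~\ref{sec:sketch} fixes notation and outlines the argument.
Section~\ref{sec:constructions} contains the lower bound and one numerical
lemma. Section~\ref{sec:tools} proves a lemma on longest cycles, from which
Section~\ref{sec:proof} derives the upper bound.

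\section{Notation and proof sketch}\label{sec:sketch}

We write $e(G)$ for the number of edges of $G$, $d_G(v)$ for the degree of
$v$, and $G[X]$ for the subgraph induced by $X$. Lengths of paths and cycles
count edges. For a cycle $C$, the graph $G-C$ is obtained by deleting
$V(C)$, and $x^+$ is the vertex following $x$ in a fixed orientation of $C$.
An edge is \emph{crossing} if exactly one of its ends lies on $C$. As
in~\cite{FLW,MN}, we call $C$ \emph{locally maximal} if no cycle with at
most two crossing edges is longer than $C$.

Throughout, $k\ge1$ is fixed and $r:=k+1$. A graph is \emph{admissible} if
every vertex of every cycle has at most $r$ neighbors on that cycle. Thus
$g_k(n)$ is the largest size of an admissible graph of order $n$. For real
$a$, put
\[
f_n(a):=2a(n-a)+a(r-a)=a(2n+r-3a),
\]
and let
\[
I:=\{a\in\mathbb Z: r/2<a\le r\},\qquad
\Phi(n):=\max\Bigl\{rn,\ \max_{a\in I}f_n(a)\Bigr\}.
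\]
In this notation, Theorem~\ref{thm:main} states that
$g_k(n)=\floor{\Phi(n)/2}$ for $n\ge r+1$.

\medskip
\noindent{\bf Proof sketch.}
An admissible graph has a vertex of degree at most $r$, so induction reduces
the upper bound to $n\le\ceil{5r/2}$. Take a longest cycle $C$, of length
$c$. After switching edges, each component outside $C$ is completely joined
to its neighbors on $C$. Consider the component that meets the most edges
per vertex, as estimated by the Erd\H{o}s--Gallai theorem, and let $q$ be
its number of neighbors on $C$.

If $q\ge2$, then at most $(c/2+q)(n-c)/2$ edges have an end outside $C$.
Moreover, the $q$ successors of these neighbors have on average at most
$c/2$ neighbors on $C$, and every other vertex of $C$ has at most $r$. The
resulting bound on $2e(G)$ is linear in $q$, and it is at most $rn$ or
$f_n(c/2)$. If $q=1$, a direct count gives $rn$ or $f_n(r)$.

\section{Extremal constructions and arithmetic}\label{sec:constructions}

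\subsection{The lower-bound constructions}

We recall the two examples from~\cite{CN}. Let $n\ge r+1$.

\begin{cons}\label{cons:regular}
For integers $0\le j<s$, define a graph $B(s,j)$ on $\mathbb Z_s$ by joining
distinct vertices at cyclic distance at most $\floor{j/2}$. If $j$ is odd,
also join $i$ to $i+\floor{s/2}$ for $0\le i<\floor{s/2}$; these edges form
a matching, and they are new because $\floor{s/2}>\floor{j/2}$. Then
$B(s,j)$ has $\floor{js/2}$ edges and maximum degree at most $j$. In
particular, $B(n,r)$ is admissible and has $\floor{rn/2}$ edges.
\end{cons}

\begin{cons}\label{cons:join}
For $a\in I$, join every vertex of $B(a,r-a)$ to every vertex of an
independent set $Y$ of size $n-a$. This graph has $\floor{f_n(a)/2}$ edges.
The vertices of $Y$ have degree $a\le r$. A cycle contains at most $a$
vertices of $Y$, since no two of them are consecutive, so a vertex outside
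$Y$ has at most $a+(r-a)=r$ neighbors on it. Hence the graph is admissible.
\end{cons}

Together, these graphs give
\begin{equation}\label{eq:lower}
g_k(n)\ge\floor{\Phi(n)/2}.
\end{equation}

\subsection{An estimate for the upper bound}

As in~\cite[Section~3.2]{CN}, we complete the square to compare the real and
integer maxima of $f_n$.

\begin{lemma}\label{lem:arithmetic}
Let $n\ge r+1$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $n\le\ceil{5r/2}$, then $f_n(x)<\Phi(n)+1$ for every real $x$.
\item If $n\ge\ceil{5r/2}$, then $\Phi(n)=2r(n-r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $x_0=(2n+r)/6$, we have $f_n(x)=3x_0^2-3(x-x_0)^2$.

(i) Let $a$ be an integer nearest to $x_0$, so that $f_n(x)\le f_n(a)+3/4$
for all $x$. Since $r/2+1/3\le x_0\le r+1/6$, we have $r/2\le a\le r$.
Either $a\in I$, or $a=r/2$ and $f_n(a)=rn-r^2/4$. In both cases
$f_n(a)\le\Phi(n)$.

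(ii) Here $x_0\ge r$, so the maximum of $f_n$ on $I$ is $f_n(r)=2r(n-r)$.
This is at least $rn$ because $n\ge2r$.
\end{proof}

\section{Tools: edge-switching and longest cycles}\label{sec:tools}

The aim of this section is the following lemma, which makes no assumption
about chords.

\begin{lemma}\label{lem:cycle}
Let $G$ be a connected graph of order $n$ with a longest cycle $C$ of length
$c<n$. Put $H=G[V(C)]$ and $m=n-c$. Then there are integers $q\ge1$ and
$0\le\ell<m$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $2e(G)\le2e(H)+(\ell+2q)m$;
\item $q(\ell+2)\le c$;
\item if $q\ge2$, then $H$ has $q$ vertices whose degrees in $H$ sum to at
most $qc/2$.
\end{enumerate}
\end{lemma}

We use one classical theorem.

\begin{theorem}[Erd\H{o}s--Gallai~\cite{EG}]\label{thm:EG}
If every path in a graph $Q$ has length at most $\ell$, then
$2e(Q)\le\ell\,|V(Q)|$.
\end{theorem}

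\subsection{Edge-switching}

The next lemma is a version of~\cite[Lemma~2.4]{FLW}. Its proof is short
because we do not have to preserve $2$-connectivity.

\begin{lemma}\label{lem:switch}
Let $C$ be a locally maximal cycle of a connected graph $G$. There is a
connected graph $F$ on $V(G)$ such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $e(F)=e(G)$, $F[V(C)]=G[V(C)]$, and $C$ is locally maximal in $F$;
\item any two vertices in the same component of $F-C$ have the same
neighbors on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the connected graphs on $V(G)$ that satisfy (a), choose $F$ with
$e(F-C)$ minimum. Suppose that (b) fails. Then it fails for two adjacent
vertices of $F-C$, so $F$ has an edge $xy$ with $x\in V(C)$ and
$y\notin V(C)$ for which
\[
Z:=\{z\notin V(C): yz\in E(F),\ xz\notin E(F)\}
\]
is nonempty. Form $F'$ by replacing $yz$ with the \emph{new} edge $xz$ for
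every $z\in Z$. The edge $xy$ remains, so $F'$ is connected. Also
$e(F')=e(F)$, $F'[V(C)]=F[V(C)]$, and $e(F'-C)<e(F-C)$. By the choice of
$F$, the graph $F'$ has a cycle $D$ that is longer than $C$ and has at most
two crossing edges.

The cycle $D$ must use a new edge, and new edges are crossing. Hence $D$ has
exactly two crossing edges, and its vertices outside $C$ form a subpath
$v_1\dots v_t$, where we may assume that $xv_1$ is a new edge of $D$. If the
other crossing edge is also new, then $D=xv_1\dots v_tx$. We modify $D$ as
follows.

\smallskip
\noindent\textbf{Case 1.} $y\notin V(D)$.
If $xv_1$ is the only new edge of $D$, replace it by the path $xyv_1$.
Otherwise replace $D$ by the cycle $yv_1\dots v_ty$.

\smallskip
\noindent\textbf{Case 2.} $y=v_i$ for some $i$.
Since $v_1\in Z$, we have $i>1$ and $v_1y\in E(F)$. The edge $v_{i-1}y$ was
not removed, so $v_{i-1}\notin Z$, and therefore $xv_{i-1}\in E(F)$. Replace
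the subpath $xv_1\dots v_{i-1}y$ by $xv_{i-1}\dots v_1y$. If the other
crossing edge is also new, reverse $v_{i+1}\dots v_t$ in the same way.

\smallskip
In each case we obtain a cycle of $F$ that is at least as long as $D$ and
has at most two crossing edges. This contradicts (a).
\end{proof}

\subsection{Edges inside and outside a longest cycle}

\begin{proof}[\bf Proof of Lemma~\ref{lem:cycle}]
We work in the graph $F$ given by Lemma~\ref{lem:switch}, which has $e(G)$
edges and induces $H$ on $V(C)$. For a component $Q$ of $F-C$, let $\ell_Q$
be the length of a longest path in $Q$, and let $X_Q$ be the set of
neighbors of $Q$ on $C$. The set $X_Q$ is nonempty since $F$ is connected,
and it is completely joined to $Q$ by (b). By Theorem~\ref{thm:EG}, at most
$(\ell_Q/2+|X_Q|)\,|V(Q)|$ edges have an end in $Q$. Fix a component $Q$
maximizing $\ell_Q+2|X_Q|$, and put $\ell=\ell_Q$, $X=X_Q$, and $q=|X|$.
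Then $\ell<m$, and summing over all components gives (i).

For (ii), let $P$ be a path of length $\ell$ in $Q$. If $q=1$, then either
$\ell=0$, or $P$ and the vertex of $X$ form a cycle of length $\ell+2$ with
two crossing edges. In both cases $\ell+2\le c$. If $q\ge2$, then $X$
divides $C$ into $q$ arcs. Any one arc can be replaced by a path of length
$\ell+2$ through $P$, giving a cycle with two crossing edges. By local
maximality, each arc has length at least $\ell+2$, and (ii) follows.

For (iii), we use Ore's argument. Fix $z\in V(Q)$ and distinct $x,y\in X$.
Walk forward along $C$ from $x^+$ to $y$, then through $z$ to $x$, and then
backward along $C$ to $y^+$. This is a path $u_0u_1\dots u_c$ with vertex
set $V(C)\cup\{z\}$. If $u_0u_i$ and $u_{i-1}u_c$ were both edges for some
$i\in\{1,\dots,c\}$, then
\[
u_0u_1\dots u_{i-1}u_cu_{c-1}\dots u_iu_0
\]
would be a cycle of length $c+1$ whose only crossing edges are the two at
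$z$. So for each $i$ at most one of the two edges is present, and
$d_H(x^+)+d_H(y^+)\le c$. Averaging over all pairs $x,y$ gives
$\sum_{x\in X}d_H(x^+)\le qc/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The upper bound is divided between two lemmas.

\begin{lemma}\label{lem:base}
If $r+1\le n\le\ceil{5r/2}$, then every admissible graph $G$ of order $n$
satisfies $2e(G)\le\Phi(n)$.
\end{lemma}

\begin{lemma}\label{lem:large}
If $n\ge\ceil{5r/2}$, then every admissible graph $G$ of order $n$ satisfies
$e(G)\le r(n-r)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:base}]
Both $2e(G)$ and $\Phi(n)$ are integers. By Lemma~\ref{lem:arithmetic}(i),
it is therefore enough to show that
\[
2e(G)\le rn\qquad\text{or}\qquad 2e(G)\le f_n(a)\ \text{ for some real }a.
\]
An edge added between two components lies on no cycle, so we may assume that
$G$ is connected. If $G$ is a tree, then $2e(G)<2n\le rn$. Otherwise let $C$
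be a longest cycle, let $c$ be its length, and put $H=G[V(C)]$ and $m=n-c$.
Since $G$ is admissible, $H$ has maximum degree at most $r$. If $m=0$, this
gives $2e(G)\le rn$. Assume that $m\ge1$, and take $q$ and $\ell$ from
Lemma~\ref{lem:cycle}.

\medskip
\noindent\textbf{Case 1.} $q\ge2$.

Put $a=c/2$. Lemma~\ref{lem:cycle}(ii) gives
\begin{equation}\label{eq:half}
\ell+q\le q(\ell+2)/2\le a,
\end{equation}
and Lemma~\ref{lem:cycle}(iii) gives $2e(H)\le(c-q)r+qa$. Hence, by
Lemma~\ref{lem:cycle}(i),
\begin{equation}\label{eq:count}
2e(G)\le(c-q)r+qa+(a+q)m=rn-m(r-a)+q\bigl(m-(r-a)\bigr).
\end{equation}
If $m\le r-a$, the right-hand side is at most $rn$. Otherwise it increases
with $q$. Since $q\le a$ by \eqref{eq:half}, we may then substitute $a$ for
$q$ in \eqref{eq:count}, and we obtain
\[
2e(G)\le ar+a^2+2a(n-2a)=f_n(a).
\]

\medskip
\noindent\textbf{Case 2.} $q=1$.

Put $t=\ell+2$, so that $t\le c$ and $t\le m+1$. By
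Lemma~\ref{lem:cycle}(i),
\[
2e(G)\le rc+tm=rn+(t-r)m.
\]
We are done if $t\le r$. Otherwise $r\le t-1\le m\le n-t$. As $n\le3r$, this
implies $t\le n-r\le2r$. Consequently
\[
2e(G)\le rn+(t-r)(n-t)=2r(n-r)-(2r-t)(n-r-t)\le2r(n-r)=f_n(r).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:large}]
For $n=\ceil{5r/2}$, combine Lemmas~\ref{lem:base}
and~\ref{lem:arithmetic}(ii). For larger $n$, let $v$ be an end of a longest
path in $G$. All neighbors of $v$ lie on this path. If there are at least
two, the edge from $v$ to the farthest one closes a cycle containing them
all. Hence $d_G(v)\le r$. The graph $G-v$ is admissible, so induction on $n$
gives $e(G)\le r(n-1-r)+r=r(n-r)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:base}, \ref{lem:large}, and~\ref{lem:arithmetic}(ii) show
that $2g_k(n)\le\Phi(n)$ for every $n\ge r+1$. With \eqref{eq:lower}, this
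gives $g_k(n)=\floor{\Phi(n)/2}$.
\end{proof}

\begin{remark}
The sharp threshold found in~\cite{CN} can be read off from the identity
\[
f_n(r)-f_n(r-j)=j(2n-5r+3j).
\]
Let $k\ge2$. If $2n\ge5k+1=5r-4$, the right-hand side is at least $-1$ for
every integer $j\ge0$, and $f_n(r)\ge rn$ because $n\ge2r$. As $f_n(r)$ is
even, $g_k(n)=(k+1)(n-k-1)$. If $n=\ceil{(5k+1)/2}-1$, then $j=1$ gives
$f_n(r-1)\ge f_n(r)+2$ with $r-1\in I$, so $g_k(n)>(k+1)(n-k-1)$.
\end{remark}

\begin{remark}
Inequality \eqref{eq:half} bounds the average degree of the vertices of the
chosen component by $c/2$. Its use was suggested by Fan's
theorem~\cite{Fan} on the average degree of a component outside a longest
cycle, although the proof does not rely on that theorem.
\end{remark}

\section*{Declaration of AI usage}
An AI system produced this proof and text. The proof has not been formally
verified.

\end{document}
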